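\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Fb}{\overline{\mathbb{F}}_2}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A note on Bogolyubov's lemma for quadratic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polynomial Bogolyubov conjecture predicts that if $A$ has density
$\alpha$ in a finite vector space over $\F$, then a sum of boundedly
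many copies of $A$ contains a subspace of codimension
$O(\log\alpha^{-1})$. We prove this for every set cut out by
quadratic equations, however many there are. For such a set $A+A+A$
contains a coset of codimension $O(\log\alpha^{-1})$, which is best
possible. The published bounds, which hold for all sets, are
$O(\log^3(2/\alpha))$ with four summands and $O(\log^2(2/\alpha))$
with eight. We do not settle the general conjecture, and an example
shows that the density increment we use is false for general sets
with any fixed number of summands.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite vector space over $\F$. The \emph{density} of
$A\subset G$ is $\mu_G(A)=|A|/|G|$, and $kA$ is the set of sums of
$k$ elements of $A$. Logarithms are to base $2$. In \cite{S08} Sanders
showed that a set with $|A+A|\leq K|A|$ lies in a coset of size
$2^{O(K^{3/2}\log K)}|A|$. His improvement came from a better form of
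Bogolyubov's lemma, which finds a large subspace inside $4A$. He
obtained it by passing to cosets on which $A$ is denser, until the
fourfold sumset fills the space.

The problem addressed in \cite{S08} has since been solved: see Green
and Tao \cite{GT} and Even-Zohar \cite{EZ}. So has the polynomial
Fre{\u\i}man--Ruzsa conjecture over $\F$, by Gowers, Green, Manners
and Tao \cite{GGMT}. The right bound in Bogolyubov's lemma is still
unknown.

\begin{conjecture}\label{PB}\emph{(Polynomial Bogolyubov)}
There is an integer $k$ such that if $A\subset G$ has density
$\alpha>0$ then $kA$ contains a subspace of codimension
$O(\log\alpha^{-1})$.
\end{conjecture}

Sanders \cite{S12} obtained codimension $O(\log^4(2/\alpha))$ with
$k=4$. Very recently Fei \cite{Fei} and Hosseini, Kelley and Lovett
\cite{HKL} lowered the exponent to $3$. The exponent $2$ is reached
with $k=8$ in \cite{HKL}, and with $k=12$ by Polcyn, Reiher and Schoen
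\cite{PRS}. These proofs find almost-periods of a convolution, and it
is shown in \cite{HKL} that almost-periodicity in $L^1$ cannot give
the exponent $1$ for any fixed $k$.

We have not been able to prove Conjecture \ref{PB} in full. We prove
it for the first non-linear class of algebraic sets. Call
$q:G\to\F$ \emph{quadratic} if it is a polynomial of degree at most
$2$, and call $A\subset G$ a \emph{quadratic variety} if it is the set
of common zeros of a family of quadratic functions. Nothing is assumed
about the number of equations or their ranks.

\begin{theorem}\label{main}
Suppose that $A\subset G$ is a quadratic variety of density
$\alpha>0$. Then there is a subspace $V$ of codimension
$O(\log\alpha^{-1})$ such that $3A$ contains a coset of $V$ and $4A$
contains $V$.
\end{theorem}

Subspaces are quadratic varieties, so the bound is sharp up to the
constant. There is also an explicit bound in terms of the number of
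equations.

\begin{theorem}\label{explicit}
Suppose that $Q:G\to\F^d$ has quadratic coordinates, that $A$ is a
union of fibres of $Q$, and that $a\in A$. Then there is a subspace
$V$ of codimension at most $25d$ with $a+V\subset 3A$.
\end{theorem}

For comparison, the usual treatment of such a map passes to a subspace
on which every surviving combination of the equations has rank at
least a large multiple of $d$, so that Gauss sums can be used. This
costs codimension $O(d^2)$. In our argument individual equations may
have bounded rank, and the proof that a point has a representation is
algebraic.

Combining Theorem \ref{main} with \cite{GGMT} gives the version for
sets of small doubling.

\begin{corollary}\label{doubling}
Suppose that $A\subset G$ is a non-empty quadratic variety with
$|A+A|\leq K|A|$. Then $3A$ contains a coset of size at least
$(2K)^{-O(1)}|A|$.
\end{corollary}

The proof of Theorem \ref{main} is a density increment in the manner
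of \cite{S08}, in which each unit of codimension gains a constant
factor. Following the terminology of Kelley and Meka \cite{KM}, say
that a set of density $\alpha>0$ is \emph{$\epsilon$-spread} if, for
every $r$, it has density at most $2^{\epsilon r}\alpha$ on every
coset of codimension $r$. We show that there is an absolute $c>0$ such
that every $c$-spread quadratic variety satisfies $3A=G$. The same
statement for all sets, even with more summands, would prove
Conjecture \ref{PB}. It is false.

\begin{theorem}\label{example}
Suppose that $k\geq1$ is an integer and $\epsilon>0$. Then there are a
space $G$ and an $\epsilon$-spread set $A\subset G$ with
$\mu_G(kA)\leq\epsilon$.
\end{theorem}

\section{Proof of Theorem \ref{main}}

A quadratic function $q$ has an associated alternating bilinear form
\begin{equation}\label{polar}
B_q(h,h'):=q(x+h+h')+q(x+h)+q(x+h')+q(x),
\end{equation}
which does not depend on $x$ and is linear in $q$. Let $\cQ$ be a
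vector space of quadratic functions on $G$. A \emph{null pair}
$(\cP,U)$ consists of subspaces $\cP\leq\cQ$ and $U\leq G$ such that
$B_q(h,h')=0$ for all $q\in\cP$ and $h,h'\in U$. We call $\cQ$
\emph{stable} if
\begin{equation*}
\codim U\geq 24\dim\cP\quad\textrm{for every null pair }(\cP,U).
\end{equation*}
This resembles the condition in Hall's marriage theorem: making $p$
independent equations affine should take at least $24p$ linear
restrictions. Most of our work goes into the following statement.

\begin{proposition}\label{stable}
Suppose that $\cQ$ is a stable space of quadratic functions on $G$,
and that $A$ is its set of common zeros. Then $3A=G$.
\end{proposition}

Stability does not make sums equidistributed. Let
$G=(\F^{48})^d$ and impose the equation $x_1y_1+\dots+x_{24}y_{24}=0$
in each of the $d$ factors. A $p$-dimensional space of combinations of
these equations has a member involving at least $p$ of them. That
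member has rank at least $48p$, so the system is stable. However, for
fixed $k$ the sum of $k$ independent uniform elements of $A$ is
distributed as the $d$-fold product of a non-uniform measure. Its total
variation distance from uniform therefore tends to $1$ with $d$. This
particular set can be handled one factor at a time, but in
Proposition \ref{stable} the equations may share variables in any
pattern that stability allows.

There are three steps.
\begin{itemize}
\item \emph{(Solving the equations)} A system of quadratic equations
over $\F$ has a solution if, over the algebraic closure $\Fb$, its
combinations of low rank form varieties of low dimension.
\item \emph{(Forms of low rank)} Stability survives the passage to
$\Fb$, up to a factor of $2$, and this bounds the dimensions in the
first step.
\item \emph{(Iteration)} If the equations of $A$ are not stable then
$A$ has a large density increment.
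\end{itemize}

\subsection{Solving the equations}
The criterion is as follows. It involves only the dimensions of the
varieties, and not their degrees or numbers of components.

\begin{proposition}\label{solve}
Suppose that $f_1,\dots,f_m$ are quadratic functions on $\F^N$.
Suppose that for each integer $j\geq0$ the variety
\begin{equation*}
Y_j:=\Big\{\lambda\in\Fb^{\,m}:
\rank\Big(\sum_i\lambda_iB_{f_i}\Big)\leq4j\Big\}
\end{equation*}
has dimension at most $j$. Then $f_1,\dots,f_m$ have a common zero in
$\F^N$.
\end{proposition}

We work in the graded algebra
\begin{equation*}
E=\bigoplus_iE_i:=\Fb[y_1,\dots,y_N]/(y_1^2,\dots,y_N^2).
\end{equation*}
In characteristic $2$ this is an exterior algebra, and every
homogeneous element of positive degree has square zero. We identify an
alternating form $B$ with $\sum_{a<b}B(e_a,e_b)y_ay_b\in E_2$. This
identification respects linear changes of variable.

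Deducing solubility from a non-zero term of top degree is the idea of
the Combinatorial Nullstellensatz \cite{Al}. Exactness of
multiplication in an algebra of this shape was used by Yu \cite{Yu},
in characteristic $3$, for the additive basis conjecture. We need the
following exactness statement for a single form.

\begin{lemma}\label{exact}
Suppose that $\omega\in E_2$ has rank $2r$ and that $i<r$. If
$v\in E_i$ and $\omega v=0$, then $v\in\omega E_{i-2}$.
\end{lemma}
\begin{proof}
Choose variables so that $\omega=u_1v_1+\dots+u_rv_r$, and regard
multiplication by $\omega$ as a differential on $E$. Then $E$ is the
tensor product of the $r$ spaces $\langle1,u_l,v_l,u_lv_l\rangle$,
with differentials given by multiplication by $u_lv_l$, and the
algebra on the remaining variables, with zero differential. The
homology of the $l$th factor is spanned by $u_l$ and $v_l$, and so
lies in degree $1$. By the K\"unneth formula the homology of $E$ lies
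in degrees at least $r$.
\end{proof}

To pass from one form to $m$ forms we use local cohomology. Arguments
of this type are familiar from the intersection and canonical element
theorems of commutative algebra: see Roberts \cite{Ro} and Hochster
\cite{Ho}. Put $S:=\Fb[\lambda_1,\dots,\lambda_m]$ and
$\fm:=(\lambda_1,\dots,\lambda_m)$, and let
\begin{equation*}
\check C:\quad 0\to S\to\bigoplus_iS[\lambda_i^{-1}]\to\dots\to
S[(\lambda_1\cdots\lambda_m)^{-1}]\to0
\end{equation*}
be the \v Cech complex. It consists of flat modules, in cohomological
degrees $0,\dots,m$. For an $S$-module $M$ write
$H^i_\fm(M):=H^i(\check C\otimes_SM)$. We use three standard facts,
for which see \cite[Section 3.5]{BH}.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $H^0_\fm(S/\fm)=S/\fm$.
\item $H^i_\fm(S)=0$ for $i\neq m$.
\item If $M$ is finitely generated then $H^i_\fm(M)=0$ for every $i$
greater than the dimension of the support of $M$.
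\end{enumerate}

\begin{proof}[Proof of Proposition \ref{solve}]
We may assume that $m\geq1$. Let $\omega_i\in E_2$ correspond to
$B_{f_i}$, so that $\omega_i$ is the part of degree $2$ of the
multilinear polynomial representing $f_i$. Expand $\prod_i(1+f_i)$ and
make it multilinear using $y_a^2=y_a$. A monomial with a repeated
variable drops in degree, so the part of degree $2m$ of the result is
the product $\omega_1\cdots\omega_m$ computed in $E$. A non-zero
multilinear polynomial is non-zero at some point of $\F^N$. It is
therefore enough to prove that
\begin{equation}\label{product}
\omega_1\cdots\omega_m\neq0.
\end{equation}

Let $F$ be the complex of free $S$-modules with
$F_j:=E_{2j}^*\otimes S$ for $j\geq 0$, whose differential
$F_j\to F_{j-1}$ is the transpose of multiplication by
$\sum_i\lambda_i\omega_i$. Let
$R:=\Fb[t_1,\dots,t_m]/(t_1^2,\dots,t_m^2)$, and define a complex $D$
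in the same way from $D_j:=R_j^*\otimes S$ and $\sum_i\lambda_it_i$.
Since $\omega_i^2=0$, there is an algebra homomorphism $R\to E$ with
$t_i\mapsto\omega_i$. Its transpose is a chain map
\begin{equation*}
\phi:F\to D,
\end{equation*}
which is the identity on $F_0=D_0=S$. The space $R_m$ is spanned by
$t_1\cdots t_m$, so (\ref{product}) says exactly that $\phi_m\neq0$.

We first locate the homology of $F$. If $\lambda\notin Y_j$ then by
Lemma \ref{exact}, with $i=2j$, the complex of vector spaces obtained
by evaluating $F$ at $\lambda$ is exact in degree $j$. Over the local
ring at $\lambda$, the complex $F$ is the direct sum of a contractible
complex and a free complex whose differentials vanish at $\lambda$.
The second summand must then be zero in degree $j$, so $\lambda$ is
outside the support of $H_j(F)$. Thus this support lies in $Y_j$, and
fact (c) gives
\begin{equation}\label{vanish}
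H^{j+1}_\fm(H_j(F))=0\quad\textrm{for all }j\geq0.
\end{equation}
The image of $F_1\to F_0$ is generated by linear forms whose common
zero set is the linear space $Y_0$. This space has dimension $0$, so
the image is $\fm$.

For a bounded complex $P$ of $S$-modules, let $\Gamma^n(P)$ be the
$n$th cohomology of the total complex of $\check C\otimes_SP$, where
$\check C^i\otimes P_j$ has degree $i-j$. Regard $S/\fm$ as a complex
in degree $0$. Let $\pi:F\to S/\fm$ be the quotient map in degree $0$,
and let $F'$ be the kernel of $\pi$. Then $H_0(F')=0$, and
$H_j(F')=H_j(F)$ for $j\geq1$. By the spectral sequence of a double
complex, $\Gamma^1(F')$ has a finite filtration whose factors are
subquotients of the modules $H^{j+1}_\fm(H_j(F'))$. These are zero by
(\ref{vanish}). The exact sequence
\begin{equation*}
\Gamma^0(F)\to\Gamma^0(S/\fm)\to\Gamma^1(F')=0
\end{equation*}
and fact (a) now show that $\Gamma^0(\pi)\neq0$. The image of
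$D_1\to D_0$ is also $\fm$, so $\pi$ factors through $\phi$. Hence
$\Gamma^0(\phi)\neq0$.

Finally, by fact (b), the map from $\check C$ to the module
$H^m_\fm(S)$, placed in degree $m$, is a quasi-isomorphism. For
bounded complexes $P$ of free modules it gives a natural isomorphism
\begin{equation*}
\Gamma^0(P)\cong H_m\big(H^m_\fm(S)\otimes_SP\big).
\end{equation*}
If $\phi_m$ were zero then $\Gamma^0(\phi)$ would be zero as well. So
$\phi_m\neq0$, which proves (\ref{product}).
\end{proof}

\subsection{Forms of low rank}
Write $\ol G:=G\otimes\Fb$ and $\ol\cQ:=\cQ\otimes\Fb$, and extend the
trilinear form $(q,h,h')\mapsto B_q(h,h')$ to these spaces. Null pairs
over $\Fb$ are defined as before. The next proof is Kempf's uniqueness
argument from invariant theory \cite{Ke}. Derksen \cite{De} used that
theory in a similar way to compare slice ranks over different fields.

\begin{lemma}\label{descent}
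Suppose that $\cQ$ is stable. Then every null pair $(\cP,U)$ over
$\Fb$ has $\codim U\geq12\dim\cP$.
\end{lemma}
\begin{proof}
A \emph{weight} on a finite-dimensional space over $\Fb$ is a function
of the form
\begin{equation*}
w\Big(\sum_ic_ie_i\Big)=\max\{w_i:c_i\neq0\},\qquad w(0)=-\infty,
\end{equation*}
for some basis $(e_i)$ and real numbers $w_i$. We say that the basis
is \emph{adapted} to $w$. The sets $\{w\leq t\}$ form a flag of
subspaces, which determines the multiset of the $w_i$. Any two flags
have a common adapted basis (the Bruhat decomposition), and so do any
two weights.

Call a weight $a$ on $\ol\cQ$ and a weight $w$ on $\ol G$ an
\emph{admissible pair} if every $w_i$ is non-negative and
\begin{equation}\label{admissible}
B_q(h,h')\neq0\ \Longrightarrow\ a(q)+w(h)+w(h')\geq0.
\end{equation}
By trilinearity it is enough to check (\ref{admissible}) on members of
adapted bases. So the admissible pairs to which two given bases are
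adapted form a closed convex cone in the coordinates $(a_l),(w_i)$.
This cone depends only on which coefficients of the trilinear form are
non-zero in those bases, so only finitely many cones occur. It follows
that
\begin{equation*}
\Phi(a,w):=12\sum_la_l+\sum_iw_i+\sum_la_l^2+\sum_iw_i^2
\end{equation*}
attains a minimum over all admissible pairs. The minimiser is unique:
two minimisers lie in a common cone, on which $\Phi$ is strictly
convex.

Let $(a,w)$ be the minimiser, and let $\sigma$ be the Frobenius map on
$\ol\cQ$ and on $\ol G$. We have
$B_{\sigma q}(\sigma h,\sigma h')=B_q(h,h')^2$, so the pair
$(a\circ\sigma,w\circ\sigma)$ is admissible. It has the same value of
$\Phi$, and therefore equals $(a,w)$. Hence for $t>0$ the subspaces
\begin{equation*}
\cP_t:=\{q:a(q)<-t\}\quad\textrm{and}\quad U_t:=\{h:w(h)\leq t/2\}
\end{equation*}
are invariant under $\sigma$. Their reduced echelon bases are then
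fixed by $\sigma$, so they are defined over $\F$. By
(\ref{admissible}) they form a null pair, and stability gives
\begin{equation*}
2\sum_iw_i=\int_0^\infty\codim U_t\,dt
\geq24\int_0^\infty\dim\cP_t\,dt\geq-24\sum_la_l.
\end{equation*}
Thus the minimum of $\Phi$ is non-negative.

Now let $(\cP,U)$ be any null pair over $\Fb$, and let $s>0$. Take $a$
to be $-s$ on $\cP\setminus\{0\}$ and $0$ outside $\cP$. Take $w$ to
be $0$ on $U\setminus\{0\}$ and $s$ outside $U$. This pair is
admissible, so
\begin{equation*}
0\leq\Phi(a,w)=s(\codim U-12\dim\cP)+s^2(\codim U+\dim\cP).
\end{equation*}
Divide by $s$ and let $s$ tend to $0$.
\end{proof}

A large family of forms of low rank produces a null pair through its
tangent space. The same computation appears in the work of Cohen and
Moshkovitz \cite{CM} and of Adiprasito, Kazhdan and Ziegler \cite{AKZ}
on ranks of trilinear forms.

\begin{lemma}\label{dimension}
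Suppose that $\cQ$ is stable and that $r\geq0$. Then the variety
$X_r:=\{q\in\ol\cQ:\rank B_q\leq r\}$ has dimension at most $r/12$.
\end{lemma}
\begin{proof}
Let $Y$ be an irreducible component of $X_r$, and choose $q_0\in Y$
for which $s:=\rank B_{q_0}$ is as large as possible. Let $U$ be the
radical of $B_{q_0}$, which has codimension $s$. Splitting $\ol G$
into a complement of $U$ and $U$ itself, write
\begin{equation*}
B_q=\begin{pmatrix}M(q)&N(q)\\N(q)^T&L(q)\end{pmatrix}.
\end{equation*}
The blocks are linear in $q$, the matrix $M(q_0)$ is invertible, and
$N(q_0)$ and $L(q_0)$ are zero. Wherever $M$ is invertible on $Y$ the
rank of $B_q$ is exactly $s$, and so $L=N^TM^{-1}N$ there. The right
hand side vanishes to second order at $q_0$. Hence the Zariski tangent
space of $Y$ at $q_0$ lies in $\cP:=\{q:L(q)=0\}$. Since $(\cP,U)$ is
a null pair, Lemma \ref{descent} gives
$\dim Y\leq\dim\cP\leq s/12\leq r/12$.
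\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
Fix $z\in G$ and a basis $q_1,\dots,q_d$ of $\cQ$. We need a common
zero $(x,y)\in G\times G$ of the $3d$ quadratic functions
\begin{equation*}
q_i(x),\qquad q_i(y),\qquad q_i(x+y+z)\qquad(1\leq i\leq d).
\end{equation*}
A combination of these over $\Fb$ is given by a triple
$(p_1,p_2,p_3)\in\ol\cQ^{\,3}$, and its alternating form has the block
matrix
\begin{equation*}
\begin{pmatrix}B_{p_1+p_3}&B_{p_3}\\B_{p_3}&B_{p_2+p_3}\end{pmatrix}.
\end{equation*}
If this has rank at most $4j$ then so does each block, and so
$(p_1+p_3,p_2+p_3,p_3)$ lies in $X_{4j}\times X_{4j}\times X_{4j}$. By
Lemma \ref{dimension} such triples form a variety of dimension at most
$3\cdot4j/12=j$. Proposition \ref{solve} supplies the zero.
\end{proof}

\subsection{Iteration}
When the number of equations is given, stability can be reached
directly.

\begin{proof}[Proof of Theorem \ref{explicit}]
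Let $\cQ$ be the span of the coordinates of $x\mapsto Q(a+x)+Q(a)$.
These functions vanish at $0$, and their common zeros lie in $a+A$.
Choose $V\leq G$ to minimise
\begin{equation*}
\codim V+25\dim(\cQ|_V),
\end{equation*}
where $\cQ|_V$ is the space of restrictions to $V$. Comparison with
$G$ shows that $\codim V\leq25d$.

Let $(\cP,U)$ be a null pair for $\cQ|_V$, and let $u$ be the
codimension of $U$ in $V$. By (\ref{polar}) the members of $\cP$ are
linear on $U$, so they all vanish on a subspace $V'\leq V$ of
codimension at most $u+\dim\cP$ in $V$. Then
$\dim(\cQ|_{V'})\leq\dim(\cQ|_V)-\dim\cP$, and the choice of $V$
forces $u+\dim\cP\geq25\dim\cP$. So $\cQ|_V$ is stable. By Proposition
\ref{stable} we have $V\subset3(a+A)=a+3A$.
\end{proof}

To replace the number of equations by the density we use one result
from the literature. The \emph{slice rank} of a trilinear form $T$ is
the least number of terms needed to write $T$ as a sum of products of
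a linear form in one variable and a bilinear form in the other two.
The following is the trilinear case of a theorem of Chen and Ye
\cite[Theorem 1.1]{CY}; for earlier work on this case see
\cite{AKZ,CM}.

\begin{proposition}\label{slice}
There is an absolute constant $C\geq1$ such that every trilinear form
$T$ over $\F$ has slice rank at most
$C\log\big(1/\mathbb{E}_{x,y,z}(-1)^{T(x,y,z)}\big)$.
\end{proposition}

Put $c:=1/(200C)$.

\begin{lemma}\label{iteration}\emph{(Iteration lemma)}
Suppose that $A\subset G$ is a quadratic variety of density
$\alpha>0$. Then one of the following holds.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $3A=G$.
\item For some $r\geq1$ there is a coset of codimension $r$ on which
$A$ has density greater than $2^{cr}\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that both fail, so that in particular $A$ is $c$-spread. Let
$\cQ$ be the span of the equations of $A$. By Proposition \ref{stable}
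there is a null pair $(\cP,U)$ with $\codim U<24\dim\cP$. Choose one
with $u:=\codim U$ as small as possible. After shrinking $\cP$ we may
assume that
\begin{equation*}
p:=\dim\cP=\lfloor u/24\rfloor+1.
\end{equation*}
If $u=0$ then a non-zero affine function vanishes on $A$, so $A$ has
density $2\alpha$ on a coset of codimension $1$, contrary to
assumption. Hence $u\geq1$, and so $p\leq u$.

Let $Z\supset A$ be the set of common zeros of $\cP$. By (\ref{polar})
the members of $\cP$ are affine on every coset of $U$. So $Z$ is a
disjoint union of cosets, each of codimension at most $u+p\leq25p$.
The set $A$ has density at most $2^{25cp}\alpha$ on each of them, and
summing gives $\alpha\leq2^{25cp}\alpha\mu_G(Z)$. Thus
$\mu_G(Z)\geq2^{-25cp}$.

Consider the trilinear form $T(q,h,h'):=B_q(h,h')$ on
$\cP\times G\times G$. By (\ref{polar}) and the Cauchy--Schwarz
inequality,
\begin{align*}
\mathbb{E}_{q,h,h'}(-1)^{T(q,h,h')}
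&=\mathbb{P}_{h,h'}\big(B_q(h,h')=0\textrm{ for all }q\in\cP\big)\\
&\geq\mathbb{P}_{x,h,h'}\big(x,\ x+h,\ x+h',\ x+h+h'\in Z\big)\\
&\geq\mu_G(Z)^4\geq2^{-100cp}.
\end{align*}
By Proposition \ref{slice}, $T$ is a sum of at most $100Ccp=p/2$
slices. Let $\cP'\leq\cP$ be the common kernel of the linear factors
in $q$, and let $U'\leq G$ be the common kernel of the linear factors
in $h$ and in $h'$. Then $(\cP',U')$ is a null pair with
$\dim\cP'\geq p/2$ and $\codim U'\leq p/2$. In particular
$\codim U'<24\dim\cP'$ and $\codim U'<u$. This contradicts the choice
of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a coset $x+V$ to maximise
\begin{equation*}
2^{-c\codim V}\,|A\cap(x+V)|/|V|.
\end{equation*}
The maximum is at least $\alpha$, so
$\codim V\leq c^{-1}\log\alpha^{-1}$. The set $A':=(x+A)\cap V$ is a
non-empty quadratic variety in $V$, and by maximality the second
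alternative of Lemma \ref{iteration} fails for it. Hence $3A'=V$, and
so also $4A'=V$. It follows that $x+V\subset3A$ and $V\subset4A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{doubling}]
The main theorem of \cite{GGMT} states that $A$ is covered by at most
$2K^{12}$ cosets of a subspace $H$ with $|H|\leq|A|$. One of these,
say $x+H$, contains at least $|A|/(2K^{12})$ points of $A$. So
$|H|\geq|A|/(2K^{12})$, and $(x+A)\cap H$ is a quadratic variety of
density at least $1/(2K^{12})$ in $H$. Apply Theorem \ref{main} to it.
\end{proof}

\section{Proof of Theorem \ref{example}}

The construction repeats one observation: after taking a large
Cartesian power, deleting a small proportion of the points defeats one
more summand. It is related to the examples of intersecting spread
families of sets given by Alweiss, Lovett, Wu and Zhang \cite{ALWZ}.

\begin{lemma}\label{closure}
Suppose that $A\subset G$ and $A'\subset G'$ are $\eta$-spread. Then
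$A\times A'$ is $\eta$-spread in $G\times G'$. Moreover, every
$A''\subset A$ with $|A''|\geq2^{-\delta}|A|$ is
$(\eta+\delta)$-spread.
\end{lemma}
\begin{proof}
To say that $A$ is $\eta$-spread is to say that
$|A\cap W|\leq2^{-(1-\eta)r}|A|$ for every coset $W$ of codimension
$r$. Let $W\subset G\times G'$ be a coset of codimension $r$, and let
its projection to $G$ have codimension $r_1$. Each fibre of $W$ over
this projection is a coset of codimension $r-r_1$ in $G'$. Hence
\begin{equation*}
|(A\times A')\cap W|\leq
2^{-(1-\eta)r_1}|A|\cdot2^{-(1-\eta)(r-r_1)}|A'|,
\end{equation*}
which is the first assertion. The second is trivial for $r=0$, and for
$r\geq1$ it follows from $2^\delta\leq2^{\delta r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Put $\delta:=\epsilon/k$. For $1\leq j\leq k$ we construct a
$j\delta$-spread set $A_j\subset G_j$ containing $0$, and a point
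$z_j\in G_j\setminus jA_j$.

Take $G_1$ large, $z_1\neq0$ and $A_1:=G_1\setminus\{z_1\}$. The whole
space is $0$-spread, so $A_1$ is $\delta$-spread by Lemma
\ref{closure}. Given $A_j$ and $z_j$, put $G_{j+1}:=G_j^m$,
$z_{j+1}:=(z_j,\dots,z_j)$ and
\begin{equation*}
A_{j+1}:=\{(x_1,\dots,x_m)\in A_j^m:x_i=0\textrm{ for some }i\}.
\end{equation*}
This is a proportion $1-(1-|A_j|^{-1})^m$ of $A_j^m$, which exceeds
$2^{-\delta}$ when $m$ is large. By Lemma \ref{closure} the set
$A_{j+1}$ is then $(j+1)\delta$-spread. Suppose that $z_{j+1}$ were a
sum of $j+1$ of its elements. In a coordinate where the first of them
is $0$ we would find $z_j\in jA_j$, which is false.

Finally let $A:=A_k^l$. This is $\epsilon$-spread, and
$kA=(kA_k)^l$ has density at most $(1-|G_k|^{-1})^l$. For large $l$
this is at most $\epsilon$.
\end{proof}

\section{Concluding remarks}

Theorem \ref{example} does not contradict Conjecture \ref{PB}. It
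shows only that a proof cannot stop as soon as $A$ has no further
density increment at a constant rate. The sets in that theorem are cut
out by equations whose degree is bounded in terms of $k$ and
$\epsilon$. So if Lemma \ref{iteration} holds for varieties of higher
degree, its constant must tend to $0$ with the degree.

We have not proved such an extension, even for cubics. The proof of
Proposition \ref{solve} needs only an exactness statement such as
Lemma \ref{exact}. The greater difficulty is in Lemmas \ref{descent}
and \ref{dimension}: a system of higher degree can be degenerate
because of a few non-linear polynomials of lower degree, and weights
on $\ol G$ do not detect these. We have not tried to optimise the
constant in Theorem \ref{explicit}.

\end{document}
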